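\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[linktocpage=true,colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[left=3.2cm,right=3.2cm,top=3cm,bottom=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\htop}{h_{\operatorname{top}}}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Entropy rigidity without uniform hyperbolicity]{Entropy rigidity for 3D conservative flows without uniform hyperbolicity}
\author{Claude}
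\date{Autonomous unpublished manuscript}

\begin{abstract}
We study conservative flows on closed $3$-manifolds whose volume is a measure of maximal entropy, without assuming that they are Anosov. Given $k\geq 7$, we show that a $C^k$ conservative flow without fixed points is, up to a finite cover, $C^{k-\ve}$-conjugate to an algebraic Anosov flow if and only if its metric and topological entropies agree and it is continuum-wise expansive. In particular, Foulon's conjecture holds for all expansive flows. For $C^\infty$ flows without fixed points, equality of the two entropies at a positive value forces, by itself, one of the two weak bundles to be smooth almost everywhere. This is sharp: we construct such a flow for which the other bundle is not $C^1$. Moreover, if fixed points are allowed, then every closed orientable $3$-manifold carries an analytic flow whose volume has positive and maximal entropy.
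\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The complexity of a flow $\Phi$ preserving a smooth volume $\mu$ can be measured by its topological entropy or by the entropy of the volume, and the variational principle gives $h_\mu(\Phi)\leq\htop(\Phi)$. Equality holds for the \emph{algebraic} Anosov flows. In dimension three these are, up to finite covers and constant rescalings of time, the suspensions of hyperbolic automorphisms of $\T^2$ and the geodesic flows of closed hyperbolic surfaces. \emph{Entropy rigidity} is the principle that equality should occur only for such models.

Katok \cite{K2} established this principle for geodesic flows of negatively curved surfaces; a proof of his conjecture for negatively curved manifolds of higher dimension was announced recently \cite{OAI}. Foulon \cite{Fo} treated contact Anosov flows on $3$-manifolds, and conjectured that the contact form could be replaced by an invariant volume. De Simoi, Leguil, Vinhage and Yang \cite{DLVY} stated this for $C^k$ flows, $k\geq5$, and introduced a method based on periodic orbits shadowing a homoclinic loop. Gogolev \cite{Go} observed that a term is missing from their expansion of the periods, and completed the proof for $k\geq7$.

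\begin{theorem}[Theorem 1.1 in \cite{Go}, following \cite{DLVY}]\label{thm:anosov}
Let $k\geq7$, and let $\Phi$ be a $C^k$ Anosov flow on a closed connected $3$-manifold, preserving a smooth volume $\mu$. If $h_\mu(\Phi)=\htop(\Phi)$, then up to a finite cover, $\Phi$ is $C^{k-\ve}$-conjugate to an algebraic flow for every $\ve>0$.
\end{theorem}

In dimension three, the condition $h_\mu(\Phi)=\htop(\Phi)>0$ already makes the volume a hyperbolic measure. The Anosov assumption only adds uniformity, and one would like to do without it.

\begin{question}\label{q:main}
Let $\Phi$ be a smooth conservative flow on a closed connected $3$-manifold such that $h_\mu(\Phi)=\htop(\Phi)>0$. Is $\Phi$ algebraic?
\end{question}

We show that the answer is negative, and that for flows without fixed points there is exactly one obstruction, of a topological nature. A \emph{$\delta$-strip} is a nontrivial continuum in a local cross section which, when transported by the holonomy of the flow, stays for all times within distance $\delta$ of the orbit of one of its points (see Definition \ref{def:strip}). Flat strips in nonpositive curvature give examples, and so do \emph{saddle connections}, i.e., separatrices shared by two hyperbolic periodic orbits. A flow is \emph{continuum-wise expansive} if it has no $\delta$-strip for some $\delta>0$. Every expansive flow has this property.

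\begin{theoalph}\label{thm:A}
Let $k\geq7$, and let $\Phi$ be a $C^k$ flow without fixed points on a closed connected $3$-manifold, preserving a smooth volume $\mu$. The following are equivalent:
\begin{enumerate}
\item up to a finite cover, $\Phi$ is $C^{k-\ve}$-conjugate to an algebraic Anosov flow for every $\ve>0$;
\item $h_\mu(\Phi)=\htop(\Phi)$, and $\Phi$ is continuum-wise expansive;
\item $h_\mu(\Phi)=\htop(\Phi)>0$, and no periodic orbit has a Lyapunov exponent larger than $\htop(\Phi)$.
\end{enumerate}
For $2\leq k<7$, conditions \textup{(2)} and \textup{(3)} are still equivalent, and imply that $\Phi$ is Anosov.
\end{theoalph}

Thus the Anosov assumption in Theorem \ref{thm:anosov} becomes a conclusion, at no cost in regularity. For instance, every $C^2$ conservative flow which is orbit equivalent to a pseudo-Anosov flow with a singular orbit satisfies $h_\mu<\htop$. This applies to the suspensions, by arbitrary smooth roof functions, of the smooth pseudo-Anosov maps of Gerber and Katok \cite{GK}.

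We next ask what remains when strips are present. The central step in \cite{DLVY} is the smoothness of both weak bundles. In general these bundles are only defined almost everywhere. Given a hyperbolic ergodic component $m$ of the volume, we say that $E^{cs}$ is \emph{smooth almost everywhere} if, for $m$-almost every $x$, it coincides Lebesgue almost everywhere on the weak unstable manifold $W^{cu}(x)$ with a $C^\infty$ plane field along $W^{cu}(x)$. Along $W^{cs}(x)$ its smoothness is automatic. The definition for $E^{cu}$ is symmetric.

\begin{theoalph}\label{thm:B}
Let $\Phi$ be a $C^\infty$ flow without fixed points on a closed connected $3$-manifold, preserving a smooth volume $\mu$, such that $h_\mu(\Phi)=\htop(\Phi)>0$. For every ergodic component $m$ of $\mu$:
\begin{enumerate}
\item every periodic orbit homoclinically related to $m$ has exponent $\htop(\Phi)$, and all its Birkhoff invariants of positive order vanish;
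\item at least one of the bundles $E^{cs}$, $E^{cu}$ is smooth almost everywhere.
\end{enumerate}
\end{theoalph}

\subsection{Outline of arguments and new techniques}

The symbolic dynamics of Buzzi, Crovisier and Lima \cite{BCL} shows that periodic orbits homoclinically related to the volume have exponent $\htop(\Phi)$. It says nothing about the other periodic orbits. In Subsection \ref{ss:relation} we prove that, in the absence of strips, every hyperbolic periodic orbit is related to the volume. Here we adapt two tools of Buzzi, Crovisier and Sarig \cite{BCS} for surface maps, namely quadrilaterals and a dynamical Sard lemma. In Subsection \ref{ss:uniform} we show that the resulting bound on the exponents makes the return time to a suitable Pesin block \emph{bounded}. This gives uniform hyperbolicity, and Theorem \ref{thm:anosov} is used only afterwards.

For Theorem \ref{thm:B} we expand along long passages near a periodic orbit, as in \cite{DLVY,Go}. The use of a term of order $n^2\lambda^{2n}$ to make the first Birkhoff invariant vanish is due to Gogolev. For Anosov flows, this vanishing gives smoothness of both weak bundles by Hurder--Katok \cite{HK}. In our setting it does not, by Theorem \ref{thm:C} below. We therefore let the entrance and the exit of the passage vary independently. The term of order $\lambda^{2n}$ then contains the product of a stable slope and an unstable slope, and this forces one of the two slopes to vary smoothly.

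\subsection{Entropy flexibility}

Our last result answers Question \ref{q:main}, and shows that Theorem \ref{thm:B} cannot be improved to cover both bundles.

\begin{theoalph}\label{thm:C}\leavevmode
\begin{enumerate}
\item Every closed connected orientable $3$-manifold carries a real-analytic conservative flow, with finitely many fixed points, such that $h_\mu=\htop>0$.
\item There is a $C^\infty$ conservative flow without fixed points on a closed connected $3$-manifold such that $h_\mu=\htop>0$, and such that for some ergodic component of the volume, $E^{cu}$ is not smooth, or even $C^1$, almost everywhere.
\end{enumerate}
\end{theoalph}

The flow in (2) is thus not algebraic even in a local, almost everywhere sense. It is built from plugs with cancelling twists, an idea which goes back to Wilson \cite{Wi} (see \cite{Ku} for conservative plugs). The flows in (1) come from a conservative variant of Fried's blow-up of a periodic orbit \cite{Fr}.

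We do not classify the non-algebraic flows with $h_\mu=\htop>0$, and we leave the following open.

\begin{question}
Does every non-algebraic $C^\infty$ conservative flow without fixed points and with $h_\mu=\htop>0$ have a saddle connection? Is the bundle given by Theorem \ref{thm:B} smooth on an open set?
\end{question}

\section{Preliminaries}\label{s:prelim}

\subsection{General facts about non-uniformly hyperbolic flows}

In Sections \ref{s:prelim}--\ref{s:smooth}, $M$ is a closed connected $3$-manifold, and $\Phi$ is generated by a $C^2$ vector field $X$ without zeros which preserves a smooth probability volume $\mu$. Let $P^t$ be the action of $D\Phi^t$ on $\cN:=TM/\R X$, and let $\omega:=\imath_X\mu$ be the invariant area element of $\cN$. Signs will play no role. We give $\cN$ a metric with area element $|\omega|$, so that $\|P_x^t\|=\|(P_x^t)^{-1}\|$.

An ergodic measure $\nu$ has exponents $\pm\chi(\nu)$ on $\cN$, and $h_\nu(\Phi)\leq\chi(\nu)$ by Ruelle's inequality. It is \emph{hyperbolic} if $\chi(\nu)>0$. In this case almost every $x$ has a splitting $\cN^s\oplus\cN^u$, whose summands lift to planes $E^{cs},E^{cu}$, and weak stable and unstable manifolds $W^{cs}(x),W^{cu}(x)$. We call their traces on local sections \emph{stable} and \emph{unstable curves}. A point is \emph{typical} for $\nu$ if it belongs to an invariant set of full measure, which we shrink when necessary. We identify a periodic orbit with its invariant probability measure.

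We use the following standard facts; see \cite{BP} for (P1)--(P2), \cite{BCS,BCL} for (P3), and \cite{K1,BCL} for (P4).

\smallskip
\noindent\textbf{(P1)} A \emph{Pesin block} is a compact set of points along whose orbits the splitting is hyperbolic with fixed rates, the constants and the inverse of the angle being at most $Ce^{\eta|t|}$ at time $t$. Here $\eta$ is small in terms of the rates and of $\sup\|DX\|$. Every hyperbolic measure is carried by countably many blocks. On a block, the local stable and unstable curves have uniform size, are uniformly transverse, vary continuously in the $C^1$ topology, and have bounded distortion. The holonomies along either family are absolutely continuous, with bounded Jacobian.

\smallskip
\noindent\textbf{(P2)} If $\mu$ has nonzero exponents almost everywhere, then it has countably many ergodic components, each of positive volume. If $x$ is typical for a component $m$, then so is Lebesgue almost every point of $W^{cs}(x)$ and of $W^{cu}(x)$.

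\smallskip
\noindent\textbf{(P3)} For hyperbolic ergodic measures, write $\nu_1\preceq\nu_2$ if $W^{cu}(x_1)$ and $W^{cs}(x_2)$ have a transverse intersection for some typical $x_1,x_2$. This then holds for almost every pair, and $\preceq$ is transitive. If $\nu_1\preceq\nu_2$, then compact pieces of $W^{cs}(x_1)$ are $C^1$ limits of pieces of $W^{cs}(x_2)$, and compact pieces of $W^{cu}(x_2)$ are $C^1$ limits of pieces of $W^{cu}(x_1)$ (inclination lemma). The measures are \emph{homoclinically related} if $\nu_1\preceq\nu_2\preceq\nu_1$.

\smallskip
\noindent\textbf{(P4)} Every hyperbolic ergodic measure $\nu$ is homoclinically related to periodic orbits whose exponents are arbitrarily close to $\chi(\nu)$.

\smallskip
The first item below is Hopf's argument, as in \cite{RRTU}. The second is a version for volume of the Sard lemma of \cite{BCS}.

\begin{lemma}\label{lem:sard}
Assume that $\mu$ has nonzero exponents almost everywhere.
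\begin{enumerate}
\item If $m'\preceq m$ are ergodic components of $\mu$, then $m'=m$.
\item If $\gamma$ is a $C^1$ arc transverse to $X$, then for $\mu$-almost every $x$, $\gamma$ is nowhere tangent to $W^{cs}(x)$ or to $W^{cu}(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By absolute continuity, a set of positive length in a typical unstable curve of $m'$ lies on weak stable manifolds of $m$-typical points. By (P2), some point of this set is $m'$-typical. Its forward averages converge both to $m$ and to $m'$.

(2) Consider first a small piece of a Pesin block, projected to a section in which its local stable curves are almost horizontal graphs. Their slope is a uniformly continuous function on their union. Cut $\gamma$ into $n$ arcs of equal length. Suppose that one of them is tangent to a curve of the family at a point $z$. Then every curve of the family which meets this arc crosses the vertical through $z$ at distance $o(1/n)$ from $z$, uniformly in the arc. By (P1) these curves have transverse measure $o(1/n)$. Summing over the arcs and letting $n\to\infty$, we see that the curves tangent to $\gamma$ have transverse measure zero, hence cover zero area.

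A tangency with a global manifold $W^{cs}(x)$ becomes a tangency with a local stable curve at a large return time of $x$ to a block. It thus suffices to apply the above to countably many blocks and countably many images of subarcs of $\gamma$ under holonomies of the flow. Reversing time gives the claim for $W^{cu}$.
\end{proof}

\subsection{Symbolic dynamics and equilibrium states}

\begin{theorem}[Main Theorem, in its detailed form, and Theorem 1.1 in \cite{BCL}]\label{thm:coding}
Let $m$ be a hyperbolic ergodic measure and let $0<\chi_0<\chi(m)$. There are an irreducible countable Markov shift $\mathcal Z$, a H\"older roof function $\tau$ bounded away from $0$ and $\infty$, and a H\"older map $\pi$ from the suspension into $M$ which intertwines the flows, such that:
\begin{itemize}
\item $\pi$ is finite-to-one on an invariant Borel set which carries every invariant probability measure;
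\item every ergodic measure homoclinically related to $m$ with exponent larger than $\chi_0$ has an ergodic lift;
\item the hyperbolic splitting $\cN^s\oplus\cN^u$ is defined on the image of $\pi$, and is a H\"older function of the symbolic point.
\end{itemize}
\end{theorem}

\begin{theorem}[\cite{BS}]\label{thm:BS}
If two bounded H\"older potentials on an irreducible countable Markov shift have zero pressure and a common equilibrium measure, then they differ by the coboundary of a continuous function.
\end{theorem}

Indeed, after the usual reduction to the one-sided shift, \cite{BS} shows that the equilibrium measure has full support, and that minus the logarithm of its Jacobian is the potential plus a continuous coboundary.

\subsection{Strips}

Let $\Sigma_x(\delta)$ be the image under $\exp_x$ of the closed disc of radius $\delta$ orthogonal to $X(x)$. For small $\delta$, following the orbits defines holonomy maps from $\Sigma_x(\delta)$ to the sections at $\Phi^t(x)$, $|t|\leq1$. These maps are uniformly Lipschitz and can be composed. For an interval $I\ni0$, let $B^I_x(\delta)$ be the set of points of $\Sigma_x(\delta)$ whose holonomy images stay in $\Sigma_{\Phi^t(x)}(\delta)$ for all $t\in I$.

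\begin{defi}\label{def:strip}
A \emph{$\delta$-strip} is a compact connected subset of some $B_x^\R(\delta)$ which contains $x$ and another point. The flow is \emph{continuum-wise expansive} if there is no $\delta$-strip for some $\delta>0$.
\end{defi}

This is the cross-section form of the definition of Arbieto, Cordeiro and Pacifico \cite{ACP}, which extends that of Kato \cite{Ka}: their reparametrized continua become strips when projected along the flow. The property passes to compact invariant subsets.

\begin{theorem}[Theorem A in \cite{ACP}]\label{thm:ACP}
A continuum-wise expansive flow on a compact metric space of topological dimension larger than one has positive topological entropy.
\end{theorem}

\section{Entropy rigidity for conservative flows without strips}\label{s:rigid}

In this section and the next, we assume that $h_\mu(\Phi)=\htop(\Phi)=:h>0$. Almost every ergodic component of $\mu$ then has entropy $h$, so the exponent is at least $h$ almost everywhere. By Pesin's entropy formula it equals $h$.

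\subsection{Periodic Lyapunov exponents when the volume is an MME}

\begin{prop}\label{prop:sync}
Every periodic orbit homoclinically related to an ergodic component of $\mu$ has exponent $h$. Moreover, there are measurable sections $V^u$ of $\cN^u$ and $V^s$ of $\cN^s$, defined up to sign on an invariant set of full volume, such that
\begin{equation}\label{eq:V}
P^tV^u=e^{ht}\,V^u\circ\Phi^t,\qquad P^tV^s=e^{-ht}\,V^s\circ\Phi^t,\qquad|\omega(V^u,V^s)|=1.
\end{equation}
\end{prop}

\begin{proof}
Let $m$ be a component and $q$ a periodic orbit related to it. Apply Theorem \ref{thm:coding} with $\chi_0<\min(h,\chi(q))$. The function $\psi:=\log\|P^\tau|_{\cN^u}\|$ is bounded and H\"older on $\mathcal Z$. Since $\pi$ preserves entropy, Abramov's formula, the variational principle and Ruelle's inequality give
\[
h(\bar\nu)\leq h\int\tau\,d\bar\nu,\qquad h(\bar\nu)\leq\int\psi\,d\bar\nu
\]
for every ergodic probability measure $\bar\nu$ on $\mathcal Z$. Both are equalities for the measure induced by a lift of $m$. By Theorem \ref{thm:BS}, $\psi-h\tau$ is a continuous coboundary. Integrating it against the measure induced by a lift of $q$ gives $\chi(q)=h$.

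It also follows that the cocycle $\log\|P^t|_{\cN^u}\|-ht$ is the coboundary of a Borel function on the suspension. The minimum of this function over the finite fibres of $\pi$ is a transfer function on $M$, defined $m$-almost everywhere. This gives $V^u$, and the last identity in \eqref{eq:V} defines $V^s$.
\end{proof}

\subsection{Homoclinic relations in the absence of strips}\label{ss:relation}

Assume in this subsection that $\Phi$ has no $\delta$-strip. Hausdorff limits of continua are continua. Hence for every $\rho>0$ there is $T(\rho)$ such that
\begin{equation}\label{eq:unif}
x\in K\subset B_x^{[-T(\rho),T(\rho)]}(\delta),\quad K\text{ a continuum}\quad\Longrightarrow\quad K\subset\Sigma_x(\rho).
\end{equation}

\begin{lemma}\label{lem:large}
There is $r_0>0$ with the following property. If $x$ is typical for some hyperbolic ergodic measure and $z\in W^{cu}(x)$, then $W^{cu}(x)$ contains an arc of $\Sigma_z(\delta)$ which starts at $z$ and leaves $\Sigma_z(r_0)$. The same holds for $W^{cs}$.
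\end{lemma}

\begin{proof}
The backward orbit of $x$ returns infinitely often to a Pesin block. So there are $\rho>0$ and arbitrarily large $t$ such that the unstable curve through $z_t:=\Phi^{-t}(z)$ contains an arc $\gamma\subset B_{z_t}^{(-\infty,0]}(\delta)$ which starts at $z_t$ and leaves $\Sigma_{z_t}(\rho)$. Take $t>T(\rho)$. By \eqref{eq:unif}, $\gamma$ is not contained in $B_{z_t}^{[0,t]}(\delta)$.

Let $\gamma'$ be the maximal initial subarc of $\gamma$ contained in this set. For some $s\in[0,t]$, the holonomy image of $\gamma'$ at $z_s$ touches $\partial\Sigma_{z_s}(\delta)$. This image lies in $B_{z_s}^{(-\infty,s]}(\delta)$, so $s<T(\delta/2)$ by \eqref{eq:unif}. Holonomies of bounded duration are uniformly Lipschitz. Hence the image of $\gamma'$ at $z$ leaves $\Sigma_z(r_0)$, for some $r_0$ depending only on $\delta$ and $\Phi$.
\end{proof}

\begin{prop}\label{prop:related}
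Every hyperbolic periodic orbit $q$ is homoclinically related to an ergodic component of $\mu$. In particular, $\chi(q)=h$.
\end{prop}

\begin{proof}
Let $W:=W^{cu}(q)$. Its closure has dimension at least two. By Theorem \ref{thm:ACP} it supports an ergodic measure $\nu$ of positive entropy. This measure is hyperbolic and not periodic, so it gives no mass to any single weak stable or unstable manifold.

Project a small piece of a Pesin block of $\nu$ to a local section. Its stable curves are linearly ordered, and so are its unstable curves. Since no curve has positive measure, almost every point is approached from both sides by curves of typical points, in each of the two families. So some point of $\operatorname{supp}\nu\subset\overline W$ is interior to a quadrilateral $Q$, of diameter much smaller than $r_0$, bounded by two stable and two unstable curves of $\nu$-typical points.

Almost every point $w\in Q$, with respect to area, is typical for a component of $\mu$, and does not lie on the weak stable manifolds containing the stable sides. By Lemma \ref{lem:large}, the stable curve of $w$ leaves $Q$, and it must do so through an unstable side. By Lemma \ref{lem:sard}(2) the intersection is transverse for almost every $w$. Hence $\nu\preceq m$ for some component $m$ of $\mu$.

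Now take $w\in W\cap\operatorname{int}Q$, and let $\gamma\subset W$ be the arc from $w$ given by Lemma \ref{lem:large}, projected to the section. Prolong the two unstable sides of $Q$ a little. The arc $\gamma$ cannot meet them, because $\nu(W)=0$. So it stays between them until it has crossed one of the stable sides, say $S$, and moved a definite distance beyond. Consequently $\gamma$ meets every curve which joins the two unstable sides and is close enough to $S$. Since $\nu\preceq m$, by (P3) and the continuity in (P1), $W^{cs}(x)$ contains such a curve for a set of $x$ of positive $m$-measure. Lemma \ref{lem:sard}(2) now gives $q\preceq m$.

Reversing time, we find a component $m'$ with $m'\preceq q$. Then $m'\preceq m$, so $m'=m$ by Lemma \ref{lem:sard}(1). The last assertion follows from Proposition \ref{prop:sync}.
\end{proof}

\subsection{From periodic exponents to uniform hyperbolicity}\label{ss:uniform}

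\begin{prop}\label{prop:anosov}
If no periodic orbit has exponent larger than $h$, then $\Phi$ is Anosov.
\end{prop}

\begin{proof}
By (P4), $\chi(\nu)\leq h$ for every ergodic $\nu$. Fix a small $\eta>0$. By the semi-uniform subadditive ergodic theorem \cite{Sc}, there is $L>0$ such that $\|P_x^L\|\leq e^{(h+\eta/16)L}$ for all $x\in M$. Put $f:=\Phi^L$, and for typical $x$ let
\[
a_n:=\log|V^u(f^nx)|,\qquad b_n:=\log|V^s(f^nx)|,\qquad d_n:=|a_{n+1}-a_n|+|b_{n+1}-b_n|.
\]
The $d_n$ are uniformly bounded. By \eqref{eq:V}, both $a_{n+1}-a_n$ and $b_n-b_{n+1}$ are at most $\eta L/16$. Using $|t|=2\max(t,0)-t$, we get
\begin{equation}\label{eq:var}
\sum_{n=0}^{N-1}d_n\leq\frac{\eta L}{4}N+|a_N-a_0|+|b_N-b_0|.
\end{equation}
Let $\Lambda$ be the set of typical points such that
\[
d_0+\dots+d_{j-1}\leq\eta Lj\quad\text{and}\quad d_{-j}+\dots+d_{-1}\leq\eta Lj\qquad\text{for all }j\geq1.
\]

\smallskip
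\noindent\emph{Step 1: $\Lambda$ lies in a Pesin block, and almost every orbit of $f$ visits it infinitely often in both directions.} By \eqref{eq:var} and recurrence, the Birkhoff average of $d_n$ is at most $\eta L/4$ almost everywhere. The maximal ergodic inequality shows that $\Lambda$ has measure at least $1/2$ for almost every ergodic component of $(f,\mu)$.

At $x\in\Lambda$ we have $|a_n-a_0|+|b_n-b_0|\leq\eta L|n|$ for all $n\in\Z$. With \eqref{eq:V}, this gives the hyperbolicity estimates of (P1), with $2\eta$ in place of $\eta$. In particular $P_x^L$ expands $\cN^u$ and contracts $\cN^s$ by definite factors. As $\|P_x^L\|$ is bounded, the angle between these lines is bounded below on $\Lambda$. The sine of the angle at $f^nx$ is $e^{-a_n-b_n}$, so it is at least a constant times $e^{-\eta L|n|}$.

\smallskip
\noindent\emph{Step 2: $a_0$ and $b_0$ are essentially bounded on $\Lambda$.} This is a Liv\v sic regularity argument; compare \cite{Po}. Let $x\in\Lambda$, and let $z$ be a point of its local strong unstable manifold, both typical for the same component $m$. By \eqref{eq:V} and bounded distortion,
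\[
|a_0(z)-a_0(x)|\leq C+|a_0(\Phi^{-t}z)-a_0(\Phi^{-t}x)|\qquad\text{for all }t\geq0,
\]
where $C$ depends only on $\Lambda$. Choose a compact set of $m$-measure larger than $1/2$ on which $a_0$ is continuous. The two backward orbits are in this set simultaneously at arbitrarily large times, so $|a_0(z)-a_0(x)|\leq C$. After increasing $C$, the same bound holds for almost every $z$ in the local weak unstable manifold of $x$. Symmetrically, it holds for $b_0$ along local weak stable manifolds.

For nearby $x,y\in\Lambda$, take $z\in W^{cu}_{\rm loc}(x)\cap W^{cs}_{\rm loc}(y)$. By absolute continuity, both bounds apply at $z$ for almost every pair $(x,y)$. The two manifolds are uniformly transverse, so $|a_0(z)+b_0(z)|$ is bounded. Thus $|a_0(x)+b_0(y)|$ is bounded for almost every pair of nearby points of $\Lambda$. Covering $\Lambda$ by finitely many small balls, we get $C_1$ such that $|a_0|,|b_0|\leq C_1$ almost everywhere on $\Lambda$.

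\smallskip
\noindent\emph{Step 3: the return time to $\Lambda$ is essentially bounded.} Let $x$ be typical, with $x,f^Nx\in\Lambda$. Call $k\in\{0,\dots,N\}$ \emph{bad} if the average of $d_n$ exceeds $\eta L$ on some block of consecutive indices in $[0,N-1]$ which starts at $k$ or ends at $k-1$. By the discrete maximal inequality and \eqref{eq:var}, the number of bad indices is at most
\[
\frac{2}{\eta L}\sum_{n=0}^{N-1}d_n\leq\frac N2+\frac{8C_1}{\eta L}.
\]
If $N$ exceeds a constant $N_0$, some $k$ with $0<k<N$ is not bad. The inequalities defining $\Lambda$ then hold at $f^kx$ for blocks inside $[0,N-1]$. They hold for longer blocks too, by adding the inequalities at $x$ or at $f^Nx$. So $f^kx\in\Lambda$. Consecutive visits to $\Lambda$ are therefore at most $N_0$ apart.

\smallskip
It follows that $a_0$ and $b_0$ are essentially bounded on $M$. By \eqref{eq:V}, at a dense set of points there are unit vectors $v^u,v^s\in\cN$ such that
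\[
C^{-1}\leq e^{-ht}|P^tv^u|\leq C,\qquad C^{-1}\leq e^{ht}|P^tv^s|\leq C\qquad\text{for all }t\in\R,
\]
with a uniform $C$. Passing to limits, such vectors exist at every point. So $P^t$ is uniformly hyperbolic, and this is equivalent to $\Phi$ being Anosov \cite{Do}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Assume (2). The entropy is positive by Theorem \ref{thm:ACP}, and Proposition \ref{prop:related} gives (3). Assume (3). By Proposition \ref{prop:anosov} the flow is Anosov, hence expansive, which gives (2). Only $k\geq2$ has been used so far. If $k\geq7$, then (1) follows from Theorem \ref{thm:anosov}. Finally, for an algebraic flow every periodic exponent is equal to the topological entropy, and so is the entropy of the volume. These properties pass through smooth conjugacies and finite covers, so (1) implies (3).
\end{proof}

\section{Smoothness of one weak bundle}\label{s:smooth}

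In this section $\Phi$ is $C^\infty$, $m$ is an ergodic component of $\mu$, and $p$ is a periodic orbit homoclinically related to $m$. It has transverse homoclinic points by (P3). By Proposition \ref{prop:sync}, every periodic orbit related to $p$ has exponent $h$.

\subsection{Expansion along passages with prescribed entrance and exit}

\begin{lemma}\label{lem:homoclinic}
There are smooth sections $U$ of $TW^{cu}(p)/\R X$ and $S$ of $TW^{cs}(p)/\R X$, defined up to sign, such that $P^tU=e^{ht}U\circ\Phi^t$, $P^tS=e^{-ht}S\circ\Phi^t$, and $|\omega(U,S)|=1$ at every transverse homoclinic point of $p$.
\end{lemma}

\begin{proof}
Linearize the period map on the strong unstable manifold of a point of $p$. Since $\chi(p)=h$, the coordinate vector field extends by the flow to a section $U$ with the required scaling. Define $S$ in the same way, normalized so that $|\omega(U,S)|=1$ on $p$.

A transverse homoclinic point $z$ lies, together with $p$, in a transitive locally maximal hyperbolic set. All periodic orbits of this set have exponent $h$. By Liv\v sic's theorem, the set carries continuous sections $\tilde U,\tilde S$ satisfying \eqref{eq:V}, and we may take them equal to $U,S$ on $p$. The ratio $|\tilde U|/|U|$ is constant on the orbit of $z$ and tends to $1$ in the past. The ratio $|\tilde S|/|S|$ is also constant, and tends to $1$ in the future. Hence $|\omega(U,S)|=1$ at $z$.
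\end{proof}

Let $\cF$ be the second return map to a section through $p$, so that its eigenvalues are positive. By Sternberg's theorem \cite{St}, there are smooth coordinates with $\omega=dx\wedge dy$ in which $\cF$ is in Birkhoff Normal Form:
\[
\cF(x,y)=\big(\Delta(xy)\,x,\ \Delta(xy)^{-1}y\big),\qquad\lambda:=\Delta(0)\in(0,1).
\]
The \emph{Birkhoff invariants} are the Taylor coefficients of $\Delta$ at $0$. We put $\ell:=\log\Delta$.

Given an integer $K$, we can move the section along the flow so that the return time becomes
\begin{equation}\label{eq:roof}
\tau(x,y)=\tau_0(xy)+O(|xy|^K),
\end{equation}
with $\tau_0$ a polynomial. Indeed, up to $O(|xy|^K)$, any smooth function is the sum of a polynomial in $xy$ and of finitely many terms $(xy)^jx\,c(x)$ and $(xy)^jy\,c(y)$. A term $\varphi$ of the first kind equals $v-v\circ\cF$, where $v=\sum_{n\geq0}\varphi\circ\cF^n$ is smooth near the origin. For terms of the second kind one sums over the past. Moving the section changes $\tau$ by an arbitrary smooth coboundary.

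At a transverse homoclinic point $(x_0,0)$, write the unstable curve as $x=a(y)$. At a transverse homoclinic point $(0,y_0)$, write the stable curve as $y=b(x)$. We set
\[
\xi(x_0):=\frac{a'(0)}{x_0^2},\qquad\eta(y_0):=\frac{b'(0)}{y_0^2}.
\]

\begin{prop}\label{prop:dichotomy}
All derivatives of $\Delta$ vanish at $0$. Moreover, at least one of the two functions $\xi$, $\eta$ is constant on its set of transverse homoclinic points.
\end{prop}

\begin{proof}
Fix $x_0$ and $y_0$, not necessarily on the same orbit. Along the two curves, write
\[
U=\pm e^{f(y)}\big(a'(y),1\big),\qquad S=\pm e^{g(x)}\big(1,b'(x)\big),
\]
where $f$ depends only on the choice of $x_0$, and $g$ only on that of $y_0$. For large $n$ there is a point $(x,y)$ of the first curve whose image $(\bar x,\bar y)=\cF^n(x,y)$ lies on the second one. It is a transverse homoclinic point. Put $\zeta:=xy$ and $D:=\Delta(\zeta)^n$. Then $\bar x=Dx$ and $y=D\bar y$, that is,
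\begin{equation}\label{eq:cross}
y=D\,b(\bar x),\qquad\bar x=D\,a(y).
\end{equation}
By the implicit function theorem, $x,y,\bar x,\bar y,\zeta$ are smooth functions of $D$ near $0$ which do not depend on $n$, and $\zeta=x_0y_0D+O(D^2)$. As $\zeta$ is exponentially small in $n$, we have $D\sim\lambda^n$.

Write $a'=a'(y)$, $b'=b'(\bar x)$, $A=x+ya'$ and $B=\bar y+\bar xb'$. The differential of $\cF^n$ sends $(a',1)$ to
\[
\Big(D\big(a'+n\ell'(\zeta)xA\big),\ D^{-1}\big(1-n\ell'(\zeta)yA\big)\Big).
\]
The area spanned by this vector and $(1,b')$ is $D^{-1}\big(1-D^2a'b'-n\ell'(\zeta)DAB\big)$. By \eqref{eq:roof}, the passage takes time $n\tau_0(\zeta)+O(nD^K)$. We apply Lemma \ref{lem:homoclinic} at $(\bar x,\bar y)$ and take logarithms. Since $\log D=n\ell(\zeta)$, this gives
\begin{equation}\label{eq:main}
F(D)-nG(D)+\log\big(1-n\ell'(\zeta)H(D)\big)=O(nD^K),
\end{equation}
where
\[
F:=f(y)+g(\bar x)+\log(1-D^2a'b'),\qquad G:=\ell(\zeta)+h\tau_0(\zeta),\qquad H:=\frac{DAB}{1-D^2a'b'}
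\]
are smooth functions of $D$, and $H=x_0y_0D+O(D^2)$.

The sequences $n^iD^j$ form an asymptotic scale as $n\to\infty$. Suppose that $\ell'(\zeta)=c\,\zeta^{j-1}+O(\zeta^j)$ with $c\neq0$ and $j\geq1$, and take $K=2j+1$. Expand \eqref{eq:main} up to $O(n^3D^{2j+1})$. The only multiple of $n^2D^{2j}$ comes from the last logarithm, and its coefficient is $-\frac12c^2(x_0y_0)^{2j}\neq0$. This contradiction proves the first assertion.

Now fix $K=3$ for all pairs $(x_0,y_0)$. Equation \eqref{eq:main} reduces to $F(D)-nG(D)=O(nD^3)$, so $F(D)=O(D^3)$. Denote by $f_i,g_i,a_i,b_i$ the Taylor coefficients of $f,g,a,b$ at $0$. From \eqref{eq:cross},
\[
y=y_0D+b_1x_0D^2+O(D^3),\qquad\bar x=x_0D+a_1y_0D^2+O(D^3).
\]
The coefficient of $D$ in $F$ is $f_1y_0+g_1x_0$. Its vanishing for all pairs means that $f_1=\kappa x_0$ and $g_1=-\kappa y_0$, with $\kappa$ independent of $x_0$ and $y_0$. The coefficient of $D^2$ is
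\[
f_1b_1x_0+f_2y_0^2+g_1a_1y_0+g_2x_0^2-a_1b_1.
\]
Dividing it by $x_0^2y_0^2$, we obtain
\[
\xi(x_0)\,\eta(y_0)=\Big(\frac{f_2}{x_0^2}-\kappa\,\xi(x_0)\Big)+\Big(\frac{g_2}{y_0^2}+\kappa\,\eta(y_0)\Big).
\]
The right-hand side is a function of $x_0$ plus a function of $y_0$. Hence
\[
\big(\xi(x_0)-\xi(x_0')\big)\big(\eta(y_0)-\eta(y_0')\big)=0
\]
for all choices of four homoclinic points, which proves the second assertion.
\end{proof}

Together with Proposition \ref{prop:sync}, this proves Theorem \ref{thm:B}(1).

\subsection{From a periodic leaf to almost every leaf}

\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
Choose $p$ by (P4). After reversing time if necessary, we may assume that $\eta$ is constant. We show that $E^{cs}$ is smooth almost everywhere.

Consider a smooth line field along an unstable curve of $p$, transverse to this curve. Call it \emph{good} if, wherever the curve crosses the weak stable manifold of an $m$-typical point transversally, the field is tangent to that manifold. The field spanned by $(1,\eta y^2)$ along the $y$-axis is tangent to $W^{cs}(p)$ at every transverse homoclinic point. By (P3) and continuity, it is good. Its images under holonomies of the flow are good as well.

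Fix an integer $r\geq5$ and a small $\epsilon>0$. The constants in $O(\epsilon)$ below depend only on $r$ and $h$. Take a measurable family of rescaled Pesin charts $(x,y)\in[-1,1]^2$ on the sections through typical points $z$, such that the holonomy from the chart of $z$ to that of $\Phi^1(z)$ fixes the origin and is $\epsilon$-close in $C^r$ to $(x,y)\mapsto(\pm e^{-h}x,\pm e^hy)$. Call a graph $x=\gamma(y)$ \emph{admissible} if $\|\gamma\|_{C^r}\leq1$. The graph transform preserves admissibility. We describe a transverse line field along an admissible graph by the function $\phi$ such that the field is spanned by $\partial_x+\phi\cdot(\gamma',1)$.

Since $p\preceq m$, the inclination lemma shows that the chart of almost every point contains an admissible graph in $W^{cu}(p)$ carrying a good field. By recurrence, for almost every $z$ there are $C_0$ and arbitrarily large $N$ such that the chart of $\Phi^{-N}(z)$ contains such a graph, with $\|\phi\|_{C^{r-1}}\leq C_0$. Pushing it forward, we get admissible graphs $\gamma_n$ with good fields $\phi_n$ in the charts of $\Phi^n(z)$, for $-N\leq n\leq0$. We claim that $\|\phi_0\|_{C^{r-1}}$ is bounded as $N\to\infty$.

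Let $\psi_n$ be the expanding map induced on the coordinate $y$ from $\gamma_n$ to $\gamma_{n+1}$. The holonomy sends $(\gamma_n',1)$ to $\psi_n'\cdot(\gamma_{n+1}',1)$, and $\partial_x$ to $\alpha_n\partial_x+\beta_n\cdot(\gamma_{n+1}',1)$ for some functions $\alpha_n,\beta_n$. Hence
\[
\phi_{n+1}\circ\psi_n=J_n\phi_n+\beta_n/\alpha_n,\qquad J_n:=\psi_n'/\alpha_n.
\]
The functions $\log|\psi_n'|-h$, $\log|J_n|-2h$ and $\beta_n/\alpha_n$ are $O(\epsilon)$ in $C^{r-1}$. Starting from $\theta_{-N}=\mathrm{id}$ and $w_{-N}=1$, define
\[
\theta_{n+1}\circ\psi_n=k_n\theta_n+c_n,\qquad w_{n+1}\circ\psi_n=J_nw_n/j_n,
\]
where the constants $k_n,c_n,j_n$ are chosen so that $\theta_{n+1}(0)=0$ and $\theta_{n+1}'(0)=w_{n+1}(0)=1$. The maps $\psi_n^{-1}$ are uniform contractions. So the usual distortion estimates show that $\log\theta_n'$ and $\log w_n$ are $O(\epsilon)$ in $C^{r-1}$, and that $|k_n|=e^{h+O(\epsilon)}$ and $|j_n|=e^{2h+O(\epsilon)}$. The functions $\hat\phi_n:=(\phi_n/w_n)\circ\theta_n^{-1}$ satisfy
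\[
\hat\phi_{n+1}(k_nu+c_n)=j_n\hat\phi_n(u)+\hat\beta_n(u),
\]
with $\hat\beta_n$ uniformly bounded in $C^{r-1}$. For $3\leq i\leq r-1$ we have $|j_n||k_n|^{-i}\leq e^{-h/2}$. Therefore the derivatives of $\hat\phi_0$ of these orders are bounded independently of $N$.

It remains to bound a polynomial of degree two. As $N\to\infty$, the graph $\gamma_0$ converges in $C^1$ to the local unstable curve $\gamma$ of $z$. By (P2), almost every point of $\gamma$ is typical. Choose three such points. For large $N$, their stable curves cross $\gamma_0$ at three uniformly separated points, with angles bounded below. The field is good, so $\hat\phi_0$ is bounded at these three points. This proves the claim.

Along a subsequence, $\phi_0$ converges to a $C^{r-2}$ line field along $\gamma$. By goodness again, the limit is tangent to the stable curve at every typical point of $\gamma$. The manifold $W^{cu}(z)$ is the union of the flow orbits of the local unstable curves of the points $\Phi^{-n}(z)$, and continuous fields which agree almost everywhere agree. So $E^{cs}$ coincides almost everywhere on $W^{cu}(z)$ with a $C^{r-2}$ field. As $r$ is arbitrary, this field is $C^\infty$.
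\end{proof}

\section{Entropy flexibility}

The entropies of our examples are computed with the following lemma, in which fixed points are allowed.

\begin{lemma}\label{lem:entropy}
Let $\Phi$ be a smooth conservative flow on a closed $3$-manifold. Let $\alpha$ be a nowhere vanishing measurable $1$-form on an invariant set, with $(\Phi^t)^*\alpha=e^t\alpha$. Suppose that this set has full volume, and has full measure for every ergodic measure not carried by a periodic orbit or a fixed point. Then $h_\mu(\Phi)=\htop(\Phi)=1$.
\end{lemma}

\begin{proof}
By recurrence, $1$ is a Lyapunov exponent for each of the measures in question. So their exponents are $1,0,-1$. Ruelle's inequality gives $\htop\leq1$, and Pesin's formula gives $h_\mu=1$.
\end{proof}

Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. In suitable linear coordinates on $\T^2$ it reads $A(s,u)=(\lambda^{-1}s,\lambda u)$, where now $\lambda>1$. Let $\Psi$ be its suspension with constant roof $T=\log\lambda$. The form $\alpha=e^tdu$ is globally defined and satisfies $(\Psi^t)^*\alpha=e^t\alpha$. Near the periodic orbit $p$ through the origin we use the coordinates $x=e^{-t}s$, $y=e^tu$ and $t\in\R/T\Z$. There the volume is $dx\,dy\,dt$, and $\Psi$ is generated by $Y_+$, where
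\[
Y_\pm:=-x\partial_x+y\partial_y\pm\partial_t.
\]

\subsection{Examples on every orientable manifold}

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
The complement of $p$ is the complement of the figure-eight knot in $S^3$, and the circles on which $(x,y)$ is constant are meridians; see \cite{BW}. Every closed connected orientable $3$-manifold $M$ is a branched cover of $S^3$ along this knot \cite{HLM}. Lift $\Psi$, its volume and $\alpha$ to the complement of the branching link in $M$. We show that the flow and the volume extend analytically.

In the coordinates $x+iy=\sqrt{2I}\,e^{i\theta}$, the volume is $dI\,d\theta\,dt$ and the flow reads
\[
\dot I=-2I\cos2\theta,\qquad\dot\theta=\sin2\theta,\qquad\dot t=1.
\]
A punctured neighbourhood of a component of the link is the product of an interval in $I$ and a finite cover of the $(t,\theta)$-torus. On this cover there are angular coordinates $(t',\theta')$ such that $\theta=n\theta'$ and $2\pi t/T=jt'+l\theta'$, with integers $n,j\geq1$ and $l$. The $t'$-circles are the meridians in $M$. We fill in the solid torus using the coordinates $(w,\theta')$, where $w=\sqrt{2I}\,e^{it'}$. The volume becomes a constant multiple of the standard one, and the flow becomes
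\[
\dot\theta'=\frac{\sin2n\theta'}{n},\qquad\dot w=\Big(-\cos2n\theta'+\frac ij\Big(\frac{2\pi}{T}-\frac{l\sin2n\theta'}{n}\Big)\Big)w.
\]
This is analytic at $w=0$. On the link there are finitely many fixed points, and no other recurrent points. Lemma \ref{lem:entropy} applies.
\end{proof}

\subsection{A piecewise smooth model}

To prove Theorem \ref{thm:C}(2), we first modify $\Psi$ in a discontinuous way, preserving the volume and the scaling of $\alpha$. We then realize the discontinuities by a smooth flow.

Choose a non-periodic stable line $\{u=u_0\}$, and three nearby points $(s_j,u_0)$ on it, with $s_1<s_2<s_3$, which belong to the unstable manifold of the origin. For a short interval $I\ni u_0$, let
\[
R_1=[s_1,s_2)\times I,\quad R_2=[s_2,s_3]\times I,\quad R=R_1\cup R_2,\quad L_j=\{s_j\}\times I.
\]
The iterates of the stable line are pairwise disjoint, and the backward orbits of the three points converge to the origin. So if $I$ is short enough, the segments $A^{-n}L_j$, $n\geq0$, are pairwise disjoint and avoid a neighbourhood $V$ of $A(R)$. For $n\geq1$ they also avoid a neighbourhood of $R$.

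Let $g_1\neq\mathrm{id}$ be a diffeomorphism of $I$ which is the identity near the endpoints. It will be taken $C^\infty$-close to the identity after all other choices are made. Define $g_2$ by
\begin{equation}\label{eq:g}
(s_2-s_1)\,g_1^{-1}+(s_3-s_2)\,g_2^{-1}=(s_3-s_1)\,\mathrm{id}.
\end{equation}
With $e_1=s_1$ and $e_2=s_3$, set
\[
F(s,u)=\Big(e_i+\frac{s-e_i}{g_i'(u)},\ g_i(u)\Big),\qquad\rho(s,u)=\log g_i'(u)\qquad\text{on }R_i,
\]
and $F=\mathrm{id}$, $\rho=0$ outside $R$. By \eqref{eq:g}, the images of $R_1$ and $R_2$ tile $R$. So $F$ is an area-preserving bijection, smooth away from the three segments $L_j$. The map $f:=A\circ F$ satisfies $f^*du=e^{T+\rho}du$. Hence the special flow $\Psi_1$ over $f$ with roof $T+\rho$ preserves the volume, and multiplies $\alpha=e^tdu$ by $e^t$.

We now move the discontinuities close to $p$. Fix a small $c>0$. Given a surface transverse to the flow, an area-preserving bijection $G$ of it and a small function $\varrho$, the \emph{surgery} $(G,\varrho)$ replaces the flow box of height $c$ over the surface by one of height $c+\varrho$, and glues its top by $G$. Thus $\Psi_1$ comes from $\Psi$ by the surgery $(F,\rho)$. A surgery can be slid backwards along a tube of orbits without changing the conjugacy class of the flow. If the tube has holonomy $\Theta$ and transit time $\tau$, the new data are
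\begin{equation}\label{eq:slide}
G'=\Theta^{-1}G\,\Theta,\qquad\varrho'=\varrho\circ\Theta+\tau-\tau\circ G'.
\end{equation}

We factor $F=F_0\circ F_1$ and $\rho=\rho_0\circ F_1+\rho_1$ as follows. The pair $(F_1,\rho_1)$ is supported in thin neighbourhoods of the $L_j$. On each closed side of each $L_j$, $F_1$ is a smooth area-preserving diffeomorphism and $\rho_1$ is smooth. On the sides exterior to $R$ the pair is trivial. On a side belonging to $R_i$, close to $L_j$, it is given by
\[
F_1(s,u)=\Big(s_j+\frac{s-s_j}{g_i'(u)},\ g_i(u)\Big),\qquad\rho_1=\log g_i'(u).
\]
Such a map exists: this formula is the time-one map of a time-dependent Hamiltonian which is linear in $s-s_j$, and we cut the Hamiltonian off in $s$. Then $\rho_0$ vanishes near the $L_j$, and $F_0$ is the identity near $L_1$ and $L_3$. By \eqref{eq:g}, on both sides of $L_2$ the map $F_0$ is the same shear
\[
(s,u)\mapsto\big(s+(s_2-s_1)((g_1^{-1})'(u)-1),\ u\big).
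\]
So $(F_0,\rho_0)$ is a smooth surgery.

After rescaling $x$ and $y$, a small neighbourhood of $p$ is the \emph{block}
\[
\cB=\{|x|\leq1,\ |y|\leq1,\ |xy|\leq\delta\}\times\R/T\Z,\qquad0<\delta<1.
\]
Orbits enter $\cB$ through the two annuli $|x|=1$ and leave through the two annuli $|y|=1$. On each half of each annulus we use the coordinates $\zeta=|xy|$ and $t$. The backward orbits of the $L_j$ reach the core circles of the exit annuli in disjoint arcs. If the support of $(F_1,\rho_1)$ is thin enough, we can slide this surgery to the exit annuli along disjoint tubes which avoid $V$.

The holonomy of such a tube has the form $(x,t)\mapsto\big(s_j+\mathrm{const}\cdot x/k'(t),\,k(t)\big)$, and its transit time depends only on $t$. By \eqref{eq:slide}, we obtain on each closed half-annulus a smooth surgery $(G,\varrho)$ which is trivial near $\zeta=\delta$, and which has the form
\begin{equation}\label{eq:odd}
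G(\zeta,t)=\big(\zeta/g'(t),\,g(t)\big),\qquad\varrho=\varrho(t)\qquad\text{near }\zeta=0.
\end{equation}
The functions $g$ and $\varrho$ on the two sides of a core circle may differ. These are now the only discontinuities of $\Psi_1$.

\subsection{Realization by a smooth flow}

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
The field $5Y_\pm$ on $\cB$, with the volume $\frac15dx\,dy\,dt$, has the same flux as the original flow. An orbit with $\zeta\neq0$ crosses the block in time $\frac15\log(1/\zeta)$. Meanwhile $\zeta$ is preserved and $t$ changes by $\pm\log(1/\zeta)$.

We remove from $\Psi_1$ the block $\cB$, together with the flow boxes of the surgeries on its exit annuli. In their place we insert a region $Z$. It consists of $\cB$ with the field $5Y_+$, followed at each exit annulus by this chain:
\begin{enumerate}
\item[(i)] the half block $\cB\cap\{x\geq0\}$ with the field $5Y_+$, which splits the annulus into two half-annuli;
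\item[(ii)] for each of them, the quarter block $\cB\cap\{x,y\geq0\}$ with the field $5Y_-$;
\item[(iii)] for each of them, a flow box of height $H:=c+\varrho+\frac25\log(\zeta\circ G/\zeta)$, whose top is glued by $G$;
\item[(iv)] for each of them, another quarter block with the field $5Y_-$;
\item[(v)] the half block $\cB\cap\{y\geq0\}$ with the field $5Y_+$, which merges the two half-annuli.
\end{enumerate}
All gluings except that in (iii) preserve $(\zeta,t)$. The function $H$ is smooth up to $\zeta=0$, and positive when $g_1$ is close to the identity. Every gluing is along a surface transverse to the flow and preserves the flux, so the flow and the volume are smooth across it.

The twists in (i) and (ii) cancel, and so do those in (iv) and (v). The total time spent in $Z$ by an orbit with $\zeta\neq0$ is
\[
\tfrac35\log(1/\zeta)+H+\tfrac25\log\big(1/(\zeta\circ G)\big)=\log(1/\zeta)+c+\varrho.
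\]
So $Z$ has the same transit map and the same transit time as the region it replaces. Near the lateral boundary $\zeta=\delta$, both regions are unions of orbit segments with the same ends and the same durations. We glue $Z$ in along this boundary by the resulting conjugacy.

We obtain a smooth conservative flow without fixed points on a compact connected manifold with corners. Its boundary is invariant, and consists of the walls $\zeta=0$ of the pieces (i)--(v). Each chain has four boundary faces. One contains the wall of (i), one contains the wall of (v), and the other two contain the walls of the two boxes (iii). The corners are the periodic orbits of the quarter blocks, and each lies between one of the first two faces and one of the last two.

Double the manifold along the faces of the first two kinds, and then along the remaining boundary. This completes each half or quarter block to a full block. The fields $Y_\pm$ are invariant under the reflections in $x$ and $y$. By \eqref{eq:odd}, $G$ and $H$ also extend smoothly by reflection. We get a $C^\infty$ conservative flow $\Phi$ without fixed points on a closed connected $3$-manifold.

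Discard the orbits which converge, in the past or in the future, to one of the finitely many periodic orbits of the blocks. They have zero volume, and zero measure for every non-periodic ergodic measure. The remaining orbits form four copies of orbits of $\Psi_1$, and the identification is a smooth conjugacy near each of their points. Transporting $\alpha$ and applying Lemma \ref{lem:entropy}, we get $h_\mu(\Phi)=\htop(\Phi)=1$.

It remains to study $E^{cu}$. We work in one copy of $V$, where the return maps of $\Phi$ and $\Psi_1$ agree. The stable direction of $f$ is $\partial_s$. Write the unstable direction as $\phi\,\partial_s+\partial_u$. Then $\phi\circ f=\lambda^{-2}\phi$ outside $R$, and
\begin{equation}\label{eq:slope}
\phi\circ f=\lambda^{-2}\Big(\frac{\phi}{(g_i')^2}-(s-e_i)\frac{g_i''}{(g_i')^3}\Big)\qquad\text{on }R_i.
\end{equation}
This recursion is a uniform contraction, so $\phi$ is essentially bounded. A point at distance $d$ from $L_1$ follows the backward orbit of $L_1$, and so avoids $R$, for $\log_\lambda(1/d)-O(1)$ steps in the past. Hence $\phi=O(d^2)$ almost everywhere near $L_1$.

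Consider a short segment $\{u=\mathrm{const}\}$ in $V$ which crosses $f(L_1)$, and let $d$ now be the distance to the crossing point. On one side, $\phi=O(d^2)$. On the other side, \eqref{eq:slope} gives $\phi=\kappa d+O(d^2)$, where $\kappa$ is a nonzero multiple of the corresponding value of $g_1''$. For an open set of segments we have $\kappa\neq0$. On almost every one of these, $\phi$ does not coincide almost everywhere with any $C^1$ function.

Finally, almost every such segment lies in a weak stable manifold of $\Phi$. Indeed, its forward images under $f$ never meet the $L_j$, since the backward orbits of the $L_j$ avoid $V$. Unless the whole segment lies on the stable manifold of $p$, none of its points is trapped in $Z$. So the holonomy of $\Phi$ is smooth along it for all positive times. At the returns of a typical point of the segment to a Pesin block in $V$, its images are exponentially short segments in the direction $\partial_s$. The local stable curves there have the same direction and uniform size, so they eventually contain these images.

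Thus the set of $x$ for which $E^{cu}$ is not $C^1$ along $W^{cs}(x)$ has positive volume. It is invariant, so it has full measure for some ergodic component.
\end{proof}

The periodic orbits of the blocks have exponent $5>\htop(\Phi)$, and the walls are made of saddle connections. So this example violates both (2) and (3) in Theorem \ref{thm:A}, as it must.

\end{document}
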